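# An elementary proof of the Dolbeault–Esteban–Tarantello multiplicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Esteban and Tarantello proved that, for $N>k(k+1)-2$, the equation $-\Delta u=(1+|x|^2)^Ne^{2u}$ in $\mathbb R^2$ has at least $2k-2$ radial solutions of total curvature $2\pi(N+2)$. Their proof combines global bifurcation theory with earlier uniqueness and asymptotic theorems. We give a short self-contained proof that keeps $N$ fixed and counts the zeros of one function on $[-1,1]$.

## 1. Introduction

Let $N>0$ be real and put $\kappa=N+2$. We consider radial solutions of

$$
-\Delta u=(1+|x|^2)^Ne^{2u}\quad\text{in }\mathbb R^2,\qquad
\int_{\mathbb R^2}(1+|x|^2)^Ne^{2u}\,dx=2\pi\kappa. \tag{1}
$$

We call the integral the *mass* of $u$. One solution is

$$
u^*(r)=\frac12\log\frac{2\kappa}{(1+r^2)^{\kappa}},\qquad r=|x|.
$$

**Theorem** (Dolbeault–Esteban–Tarantello [3]). *Let $k\ge2$ be an integer and let $N>k(k+1)-2$. Then (1) has at least $2(k-2)+2$ distinct radial solutions, one of which is $u^*$.*

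*More precisely, there are radial solutions $u_j^-$ for $2\le j\le k$ and $u_j^+$ for $3\le j\le k$ such that $u_j^\pm-u^*$ is bounded, has sign $\pm$ at the origin, and has exactly $j$ zeros in $0<r<\infty$.*

The first paragraph is the main theorem of [3]. The second records the nodal information that both their proof and ours provide.

**Previous work.** Cheng and Lin [2] and Lin [8, 9] studied the mass of a radial solution as a function of $u(0)$. They found its limits as $u(0)\to\pm\infty$, and proved uniqueness for some masses and non-uniqueness for others.

The proof in [3] treats $N$ as a bifurcation parameter. It obtains branches of solutions from the spectrum of the linearized equation, the Crandall–Rabinowitz theorem and Rabinowitz's global bifurcation theorem. It then confines the branches using the asymptotic and uniqueness theorems of [2, 8, 9].

To my knowledge this is the only existing proof of the full theorem; later work, such as [5], refers to [3] for it. Shi, Sun, Tian and Wei [10] sketch the existence of one solution other than $u^*$ for $2<N\le6$, $N\ne4$. Li, Niu and Zhou [7] use shooting to find one nonconstant solution of the analogous equation on higher-dimensional spheres.

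**What is new.** The contribution is the proof. It uses only one-variable calculus, existence, uniqueness and continuous dependence for the radial initial value problem, and the differential equation of the Legendre polynomials. It needs no bifurcation or degree theory and no result from [2, 3, 8, 9]. Global bifurcation is replaced by a uniform separation of zeros (Lemma 2) and the connectedness of a half-line. The uniqueness and asymptotic theorems are replaced by one integral identity (Lemma 4). The continua of solutions in the parameter $N$, also constructed in [3], are neither needed nor reproved.

**Borrowed ideas.** The variable $s$ below, the use of Legendre polynomials, and the Kelvin reflection of the solution with three zeros come from [3]. The function $y=(1-s^2)v'$ and its second-order equation were used to prove uniqueness by Feldman, Froese, Ghoussoub and Gui [4] and by Gui and Wei [6]. Shooting with a count of zeros is classical; see [1] for a related Neumann problem. Lemmas 2, 3 and 4 adapt familiar arguments of Lyapunov, Sturm–Picone and Pohozaev, respectively.

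From now on we assume $\kappa>k(k+1)$ with $k\ge2$.

## 2. The shooting problem

Radial solutions of the differential equation in (1) are the continuous solutions of

$$
u(r)=u(0)-\int_0^r t\log(r/t)\,(1+t^2)^Ne^{2u(t)}\,dt .
$$

For each value of $u(0)$, Picard iteration gives a unique local solution. It exists for all $r\ge0$, because $u\le u(0)$ keeps the integrand locally bounded. It depends continuously on $u(0)$, uniformly for bounded $r$.

Set

$$
s=\frac{r^2-1}{r^2+1}\in[-1,1),\qquad v(s)=2\bigl(u(r)-u^*(r)\bigr),
$$

and let primes denote $d/ds$. We have

$$
r\,\partial_r=(1-s^2)\,\partial_s,\qquad
\Delta=\frac{4}{(1+r^2)^2}\,\partial_s(1-s^2)\partial_s,\qquad
(1+r^2)^Ne^{2u}=\frac{2\kappa\,e^v}{(1+r^2)^2}.
$$

The initial value problem therefore becomes

$$
(1-s^2)v'=y,\qquad y'=\kappa(1-e^v),\qquad v(-1)=a,\quad y(-1)=0. \tag{2}
$$

For each $a\in\mathbb R$ it has a unique solution $(v_a,y_a)$ continuous on $[-1,1)$. This solution depends continuously on $a$, uniformly on compact subsets of $[-1,1)$. The value $a=0$ gives $v_0=y_0=0$, that is, $u=u^*$. We often omit the subscript $a$.

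Integrating and differentiating the equation for $y$ gives

$$
y(s)=\kappa(1+s)-\kappa\int_{-1}^s e^v \tag{3}
$$

and

$$
(1-s^2)y''=-\kappa e^v y=yy'-\kappa y. \tag{4}
$$

The mass of $u$ equals $\pi\kappa\int_{-1}^1e^v$. Hence, by (3),

$$
u\text{ solves (1)}\iff y_a(1):=\lim_{s\to1}y_a(s)=0 .
$$

If $a\neq0$, then $y_a$ has the sign of $-a$ just to the right of $-1$. Its zeros in $(-1,1)$ are simple: if $y=y'=0$ at some point, then $v=y=0$ there, and so $v\equiv0$ by uniqueness. For $a\ne0$ define

$$
n(a)=\text{the number of zeros of }y_a\text{ in }(-1,1).
$$

## 3. Four lemmas

The first lemma is essentially the known continuity of the mass [2, 8, 9]. We prove it directly.

**Lemma 1.** *The maps $a\mapsto e^{v_a}\in L^1(-1,1)$ and $a\mapsto y_a\in C[-1,1]$ are well defined and continuous. If $y_a(1)=0$, then $v_a$ has a finite limit at $s=1$.*

*Proof.* The function $g(s)=2\kappa-\kappa\int_{-1}^se^v$ is decreasing, and by (3),

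$$
v'=\frac{g}{1-s^2}-\frac{\kappa}{1+s}.
$$

Fix $a=a_0$ and suppose that $g\ge2$ on $[0,1)$. Then $e^v$ is integrable, by the definition of $g$. But also $v'\ge\frac1{1-s}-\kappa$ on $[0,1)$, so $e^v\ge c/(1-s)$ there for some $c>0$. This is a contradiction.

Hence $g(\sigma)<2p$ for some $\sigma\in[0,1)$ and $p\in(0,1)$. The same inequality holds for all $a$ near $a_0$. For these $a$,

$$
v'\le\frac{2p}{1-s^2}-\frac{\kappa}{1+s}\le\frac p{1-s}\qquad\text{on }[\sigma,1).
$$

Thus $e^{v_a}\le C(1-s)^{-p}$ on $[-1,1)$, with one constant $C$ for all $a$ near $a_0$. Dominated convergence and (3) give the first assertion.

If $y(1)=0$, then $y(s)=-\int_s^1y'=O((1-s)^{1-p})$ as $s\to1$. So $v'=O((1-s)^{-p})$ is integrable near $1$. ∎

**Lemma 2.** *If $a\ne0$, any two zeros of $y_a$ in $[-1,1]$ are at least $1/\kappa$ apart.*

*Proof.* Let $\alpha<\beta$ be zeros. By (3), $\int_\alpha^\beta e^v=\beta-\alpha$. Let $M=\max_{[\alpha,\beta]}|y|>0$ be attained at $c\in(\alpha,\beta)$, so that $y'(c)=0$.

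Suppose $c\ge0$. For $c\le t\le s<\beta$ we have $s-t\le1-t^2$. Taylor's formula and (4) give

$$
|y(s)-y(c)|\le\int_c^s(s-t)\,|y''(t)|\,dt\le\kappa M\int_\alpha^\beta e^v=\kappa M(\beta-\alpha).
$$

Letting $s\to\beta$ yields $M\le\kappa M(\beta-\alpha)$. If $c<0$, argue in the same way on $(\alpha,c]$, using $t-s\le1-t^2$ for $\alpha<s\le t\le c$. ∎

**Lemma 3.** *If $a\neq0$ and $|a|$ is small enough, then $n(a)\ge k$.*

*Proof.* Let $Q=\frac{d^{k-1}}{ds^{k-1}}(1-s^2)^k$. By Rolle's theorem, $Q$ has $k+1$ distinct zeros in $[-1,1]$, including $\pm1$. Its derivative is a multiple of the Legendre polynomial $P_k$. Integrating Legendre's equation once from $-1$ gives

$$
(1-s^2)Q''+k(k+1)Q=0 .
$$

Let $I$ be any of the $k$ open intervals between consecutive zeros of $Q$. It suffices to show that $y_a$ vanishes in $I$.

Integration by parts gives $\int_IQ'^2=k(k+1)\int_I\frac{Q^2}{1-s^2}$. The function $Q^2/(1-s^2)$ is bounded, and $e^{v_a}\to1$ in $L^1$ as $a\to0$, by Lemma 1. Since $\kappa>k(k+1)$, for small $|a|$ we have

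$$
\int_I\Bigl(Q'^2-\frac{\kappa e^{v}Q^2}{1-s^2}\Bigr)\,ds<0. \tag{5}
$$

Suppose that $y$ has no zero in $I$. By (4),

$$
Q'^2-\frac{\kappa e^vQ^2}{1-s^2}
=\Bigl(Q'-\frac{Qy'}{y}\Bigr)^2+\Bigl(\frac{Q^2y'}{y}\Bigr)'\qquad\text{on }I. \tag{6}
$$

Also by (4), $|y|$ is positive and concave on $I$. Its tangent lines are therefore positive on $I$, which gives $|y'/y|\le1/\operatorname{dist}(s,\partial I)$. Since the polynomial $Q$ vanishes on $\partial I$, it follows that $Q^2y'/y\to0$ at both ends of $I$. Integrating (6) now contradicts (5). ∎

**Lemma 4.** *If $a\le-3\kappa-1$, then $n(a)\le1$.*

*Proof.* By (3), $y\le\kappa(1+s)$, so $v'\le\kappa/(1-s)\le2\kappa$ on $(-1,\frac12]$. On this interval we obtain, in turn,

$$
v\le a+3\kappa\le-1,\qquad y'\ge\frac\kappa2,\qquad y\ge\frac\kappa2(1+s).
$$

Suppose that $y$ has at least two zeros in $(-1,1)$, and let $\beta$ be the second. Then $\beta>\frac12$, and $y'(\beta)>0$ because the zeros are simple. Since $y'\le\kappa$, we have $y(s)\ge-\kappa(\beta-s)$ for $s\le\beta$. Therefore

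$$
\int_{-1}^\beta y=\int_{-1}^{1/2}y+\int_{1/2}^\beta y\ \ge\ \frac{9\kappa}{16}-\frac\kappa8>0 .
$$

On the other hand, (4) can be written as

$$
\Bigl((1-s^2)y'+2sy-\tfrac12y^2\Bigr)'=-(\kappa-2)\,y .
$$

Integrating from $-1$ to $\beta$ gives

$$
(1-\beta^2)\,y'(\beta)=-(\kappa-2)\int_{-1}^\beta y<0,
$$

which contradicts $y'(\beta)>0$. ∎

## 4. Proof of the theorem

**Claim.** *Let $J$ be $(-\infty,0)$ or $(0,\infty)$, and let $2\le j\le k$. If $n<j$ at some point of $J$, then there is $a\in J$ with $y_a(1)=0$ and $n(a)=j-1$.*

To prove this, consider the sets $A\subset B$ defined by

$$
\begin{aligned}
A&=\{a\in J:\ y_a\text{ has at least }j\text{ zeros in }(-1,1)\},\\
B&=\{a\in J:\ y_a\text{ has at least }j\text{ zeros in }(-1,1]\}.
\end{aligned}
$$

The set $A$ is open, because $y_a$ changes sign at each zero in $(-1,1)$.

The set $B$ is closed in $J$. Indeed, let $a_m\in B$ tend to $a\in J$. Choose $j$ zeros of each $y_{a_m}$ in $(-1,1]$, and pass to a subsequence along which they converge. By Lemma 1 the limits are zeros of $y_a$. By Lemma 2 they are distinct from each other and from the zero at $-1$. So $a\in B$.

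Now $A\ne\emptyset$ by Lemma 3, and $A\ne J$ by hypothesis. Since $J$ is connected, $A$ is not closed in $J$, and so $A\ne B$. Any $a\in B\setminus A$ has $y_a(1)=0$ and $n(a)=j-1$. This proves the claim.

**Negative initial values.** By Lemma 4, the claim applies to $J=(-\infty,0)$ for every $j=2,\dots,k$. It gives numbers $a_j^-<0$ with $y_{a_j^-}(1)=0$ and $n(a_j^-)=j-1$.

**Positive initial values.** Suppose $k\ge3$, and let $(v,y)$ be the solution with $a=a_3^-$. By Lemma 1, $b=v(1)$ is finite. The reflected pair $\bigl(v(-s),-y(-s)\bigr)$ solves (2) with initial value $b$, so it equals $(v_b,y_b)$.

The successive signs of $y$ are $+,-,+$, so those of $y_b$ are $-,+,-$. Thus $b>0$ and $n(b)=2$. The claim therefore applies to $J=(0,\infty)$ for every $j=3,\dots,k$. It gives numbers $a_j^+>0$ with $y_{a_j^+}(1)=0$ and $n(a_j^+)=j-1$.

**Conclusion.** The numbers $a_j^\pm$ are nonzero, and any two of them differ in sign or in the value of $n$. Each gives a radial solution $u_j^\pm$ of (1). Together with $u^*$, this makes

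$$
(k-1)+(k-2)+1=2(k-2)+2
$$

distinct solutions.

It remains to check the description of $v=2(u_j^\pm-u^*)$. This function is bounded by Lemma 1, and it equals $a_j^\pm$ at the origin. By (2), its zeros are those of $y'$. On each of the $j$ intervals between consecutive zeros of $y$ in $[-1,1]$, equation (4) shows that $y$ is strictly concave or strictly convex, so $y'$ vanishes there exactly once. Finally, $y'\ne0$ at the interior zeros of $y$. Hence $v$ has exactly $j$ zeros. ∎
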